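\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
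\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\wh}{\mathrm{wh}}

\begin{document}

\title[A Riemann--Hilbert correspondence]{A Riemann--Hilbert correspondence for Lie algebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n=\Der(\C[t_1,\dots,t_n])$, let $\cD_n$ be the Weyl algebra, and let $H_n$ be the algebra attached by Liu and Zhao to Whittaker $W_n$-modules. We prove that, modulo trivial modules, the category of all $W_n$-modules of growth $O(k^n)$ is equivalent to the category of holonomic $\cD_n$-modules with a commuting action of $H_n$. This follows from a Morita theorem for all modules annihilated by differentiators. The equivalence extends, with a twist by the canonical bundle, to iterated extensions of tensor modules over the vector fields on any smooth affine variety. When the canonical bundle is trivial, regular holonomic modules correspond to perverse sheaves with an action of $H_n$.
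\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B66, 17B69, 14F10, 16D90

\section{Introduction}

This paper starts from a question of Liu and Zhao \cite{LZ}: which categories of weight and non-weight modules over a given Lie algebra are equivalent? They studied it for the Lie algebra $W_n$ of polynomial vector fields, using the Whittaker pairs of \cite{BM}. Let $\Omega_{\mathbf a}$ be the category of $W_n$-modules on which each $\p_i-a_i$ is locally nilpotent and whose space of Whittaker vectors is finite dimensional. They identified $\Omega_{\one}$ with the category of finite dimensional modules over an associative algebra $H_n$, an analogue of a finite $W$-algebra. They then matched each summand $\Omega_{\one}^{[\gamma]}$ with a category of cuspidal weight modules. Their method inverts $\p_1,\dots,\p_n$. It therefore loses all $\p$-torsion, including the singular block $\Omega_{\mathbf 0}$, and it does not apply to other varieties. Our aim is to describe one category which contains all of these modules, and in which such equivalences become statements about $\cD$-modules.

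The basic representations of $W_n$ are the tensor modules $T(L,V)$ of Shen and Larsson \cite{Sh,La,LLZ}, built from a module $L$ over the Weyl algebra $\cD_n$ and a $\gl_n$-module $V$. Their subquotients account for the simple modules studied by Rudakov \cite{Ru}, for the simple Harish-Chandra modules \cite{XL,GS}, and for the simple objects of $\Omega_{\one}$ \cite{ZL}. Much less is known about categories. Modules that carry a compatible action of the functions are modules over $\cD_n\otimes U(\mathfrak l)$, where $\mathfrak l$ consists of the vector fields vanishing at the origin \cite{XL,BIN}. This has a version on varieties \cite{BI}, and Billig and Rocha \cite{BR} studied the holonomic case. But forgetting the functions creates new homomorphisms and new extensions. Already for $n=1$, Feigin and Fuchs \cite{FF} found extensions between modules of densities whose degrees differ by $4$, whereas $\mathfrak l$ only produces differences up to $2$. For $n=1$, Liu and Li \cite{LL} conjectured a relation between the category $\cO$ and $H_1$-modules.

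We show that $H_n$ replaces $U(\mathfrak l)$ when no action of functions is assumed. Call a module \emph{local} if it is annihilated by the differentiators of some order, in the sense of Billig and Futorny \cite{BF}. Local modules include all tensor modules, and they are closed under subquotients and extensions. We prove that, modulo trivial modules, they form a category of $\cD_n\otimes H_n$-modules, with $T(L,V)$ corresponding to $L\otimes V$. In particular,
$$
\frac{\{W_n\text{-modules of growth }O(k^n)\}}{\{\text{trivial modules}\}}\ \simeq\
\left\{\begin{array}{c}\text{holonomic $\cD_n$-modules with}\\ \text{a commuting action of $H_n$}\end{array}\right\}.
$$
The left side contains all Whittaker blocks, all finitely generated weight modules with bounded multiplicities, and all modules finitely generated over $\C[t_1\p_1,\dots,t_n\p_n]$. The same algebra $H_n$ governs the vector fields on every smooth affine variety of dimension $n$.

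Section 2 recalls what we need about $H_n$ and introduces local modules. Section 3 constructs a Morita context between $\cD\otimes H_n$ and the quotients of the enveloping algebra by differentiators, see Theorem \ref{morita}. The construction uses associative pseudoalgebras \cite{BDK,Re}; for $n=1$ these are the conformal envelopes of the Virasoro algebra with bounded locality, see \cite{AKL}. The main step is to specialize the intermediate variable of the pseudoproduct at the Whittaker character. Section 4 glues the context by the formal geometry of Gelfand and Kazhdan \cite{GK}, see Theorem \ref{global}. Section 5 proves the displayed equivalence, see Theorem \ref{growth}. It then derives a Fourier transform for $W_n$-modules, a description of $\Omega_{\mathbf 0}$, and the conjecture of Liu and Li. The characterization by growth is proved only for $W_n$; on a general variety the holonomic category is defined by means of tensor modules.

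All algebras and unadorned tensor products are over $\C$. We write $\one=(1,\dots,1)$, and $U^+$ for the augmentation ideal of an enveloping algebra $U$. An ideal is \emph{cofinite} if it has finite codimension. Standard facts on $\cD$-modules are taken from \cite{Co,HTT}.

\section{Preliminaries and local modules}

\subsection{Vector fields and tensor modules}
Let $X$ be a smooth irreducible affine variety of dimension $n\geq1$. Put $A=\cO(X)$ and $\cV=\cV_X=\Der A$. The Lie algebra $\cV$ is simple \cite{J}. For $X=\bA^n$ we write $A_n$, $W_n$, $\cD_n$.

A \emph{chart} is such a variety $Y$ together with an \'etale map $(t_1,\dots,t_n):Y\to\bA^n$. Affine space and the torus are examples, and every $X$ has a finite cover by charts of the form $X_f=\{f\neq0\}$. On a chart, $\cV_Y=\bigoplus_j\cO(Y)\p_j$. The algebra $\cD_Y$ of differential operators is simple with center $\C$, so each ideal of a tensor product $\cD_Y\otimes H$ has the form $\cD_Y\otimes J$. For a $\cD_Y$-module $L$ and a $\gl_n$-module $V$, the tensor module $T(L,V)$ is $L\otimes V$ with the action
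\begin{equation}\label{shen}
\phi(f\p_j)=f\p_j\otimes1+\sum_i\p_i(f)\otimes E_{ij}.
\end{equation}

Since $\cV=[\cV,\cV]$, the trivial modules form a Serre subcategory of the category of all $\cV$-modules. For a class $\mathcal A$ of modules, $\overline{\mathcal A}$ denotes the corresponding full subcategory of the quotient category. The morphisms from $M$ to $M'$ in the quotient are $\Hom_\cV(\cV M,M'/M'^{\cV})$. Thus nothing changes for modules without trivial subquotients.

\subsection{The algebra $H_n$}
Let $h_i=t_i\p_i$ and $\Delta_n=\mathrm{Span}\{\p_1,\dots,\p_n\}$. Let $U_\p$ be the Ore localization of $U(W_n)$ at $\p_1,\dots,\p_n$. Its subalgebra $B_n$ generated by the $h_i$ and $\p_i^{\pm1}$ is simple with center $\C$, and $H_n$ is the centralizer of $B_n$. Let $H_n$-mod be the category of finite dimensional $H_n$-modules. Let $A_n^{\one}$ be the $\cD_n$-module $A_ne^{t_1+\dots+t_n}$, and put $\wh(M)=\{v\in M\mid\p_iv=v\text{ for all }i\}$. Every $\gl_n$-module $V=\wh(T(A_n^{\one},V))$ is then an $H_n$-module.

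The next statement collects Theorem 3.3, Proposition 4.2 and Corollary 4.3 of \cite{LZ}.

\begin{theorem}\label{LZ}
\begin{enumerate}[$(a)$]
\item $U_\p\cong B_n\otimes H_n$.
\item The functor $\wh:\Omega_{\one}\to H_n\text{-}\mathrm{mod}$ is an equivalence.
\item Every finite dimensional simple $H_n$-module is a subquotient of a finite dimensional simple $\gl_n$-module.
\end{enumerate}
\end{theorem}

Since $W_n$ is finitely generated, (a) shows that $H_n$ is finitely generated. Hence a product of cofinite ideals of $H_n$ is cofinite.

\subsection{Local modules}
Let $I\subset A\otimes A$ be the ideal of the diagonal, and let $I_{ab}\subset A^{\otimes k}$ be the corresponding ideal for the factors $a,b$. On a chart put $\tau_i=1\otimes t_i-t_i\otimes1$. By Taylor's formula, a bilinear map $\kappa$ on $\cO(Y)$ vanishes on $I^m$ if and only if it has the form
\begin{equation}\label{taylor}
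\kappa(f,g)=\sum_{|\beta|<m}\kappa_\beta(f\p^\beta g).\quad\text{In that case}\quad
\kappa_\beta(f)=\tfrac1{\beta!}\,\kappa\big((f\otimes1)\tau^\beta\big).
\end{equation}
Let $\mu_k:\cV^{\otimes k}\to U(\cV)$ be the multiplication map.

\begin{definition}
For $N\geq3$, let $K_N$ be the ideal of $U(\cV)$ generated by $\mu_2(I^N\cV^{\otimes2})$. A $\cV$-module is \emph{local} if it is annihilated by some $K_N$. The category of local modules is denoted by $\Loc_X$.
\end{definition}

The generators of $K_N$ are the differentiators of \cite{BF,XL}. By (\ref{shen}), $\phi(v)\phi(w)$ has total order at most $2$ in the coefficients of $v$ and $w$. So $K_3$ annihilates all tensor modules.

The following lemma is a coordinate-free variant of the identity for differentiators found in \cite{BF}.

\begin{lemma}\label{square}
$K_{4N}\subset K_N^2$. Hence $\Loc_X$ is closed under extensions.
\end{lemma}

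\begin{proof}
Let $\pi_a$ interchange the factors $a,a+1$ of $\cV^{\otimes k}$, and let $b_a$ be the bracket of these factors. Then $\mu_k(F-\pi_aF)=\mu_{k-1}(b_aF)$. For $h\in A$ and $v,w\in\cV$ we have
$$[v,hw]-[hv,w]=v(h)w+w(h)v,$$
and the right side is $A$-bilinear in $v,w$. Hence $b_a$ vanishes on $I_{a,a+1}^2\cV^{\otimes k}$. Note also that the fields $v(h)v$ generate the $A$-module $\cV$, since they span every tangent space.

Write elements of $A^{\otimes k}$ as functions of $x_1,\dots,x_k\in X$. For $f,g\in(I_{12}I_{23})^N$, put
$$F=f(x_1,x_2,x_4)\,g(x_1,x_3,x_4)\,(h(x_3)-h(x_2))\;u\otimes v\otimes v\otimes w.$$
Both $F$ and $\pi_2F$ lie in $I_{12}^NI_{34}^N\cV^{\otimes4}$, which $\mu_4$ maps into $K_N^2$. Moreover $b_2F=2fg\,u\otimes v(h)v\otimes w$. Therefore $\mu_3$ maps $(I_{12}I_{23})^{2N}\cV^{\otimes3}$ into $K_N^2$. As $b_1$ vanishes on this space, $\mu_3$ also maps $(I_{12}I_{13})^{2N}\cV^{\otimes3}$ into $K_N^2$. Finally take $f,g\in I^{2N}$ and repeat the argument with
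$$f(x_1,x_2)\,g(x_1,x_3)\,(h(x_3)-h(x_2))\;u\otimes v\otimes v.$$
This gives $\mu_2(I^{4N}\cV^{\otimes2})\subset K_N^2$.
\end{proof}

Define the ideal $J_N$ of $H_n$ by $(U(W_n)/K_N)_\p=B_n\otimes(H_n/J_N)$.

\begin{corollary}\label{cofinite}
Every cofinite ideal $J$ of $H_n$ contains some $J_N$.
\end{corollary}

\begin{proof}
Take $M\in\Omega_{\one}$ with $\wh(M)=H_n/J$. By Theorem \ref{LZ}, $M$ is an iterated extension of subquotients of tensor modules. So $K_NM=0$ for some $N$, and then $J_N$ annihilates $H_n/J$.
\end{proof}

\subsection{Morita contexts}
A Morita context is a unital matrix algebra $\left(\begin{smallmatrix}R&P\\Q&S\end{smallmatrix}\right)$. We use the following standard fact.

\begin{lemma}\label{context}
Suppose that $QP=S$, and put $\Phi=Q\otimes_R-$ and $\Psi=P\otimes_S-$.
\begin{enumerate}[$(a)$]
\item $\Phi$ is exact, and $\Psi$ is a fully faithful left adjoint of $\Phi$. They induce inverse equivalences between $S$-modules and the quotient of the category of $R$-modules by the modules annihilated by $PQ$.
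\item If $\binom M\cN$ is a module over the context, then $\Phi M\cong\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The idempotent $1_R$ generates the context as an ideal. So $\binom M\cN\mapsto M$ is an equivalence with inverse $M\mapsto\binom M{\Phi M}$. This gives (b), and identifies $\Phi$ with multiplication by the idempotent $1_S$. Part (a) is the usual description of that functor.
\end{proof}

\section{A Morita theorem for local modules}

In this section we fix $N\geq3$. We put $R_X=U(\cV_X)/K_N$, and write $R_X^+$ for the image of $U^+$. Our goal is a Morita context between $R_Y$ and $\cD_Y\otimes(H_n/J_N)$ for each chart $Y$.

\subsection{Kernel algebras}
Let $p,q,r,r'$ be $n$-tuples of commuting variables. It is convenient to write pseudoalgebras in the following form.

\begin{definition}
A \emph{kernel algebra} is a $\C[p,q]$-module $\cK$ with a bilinear map $\circ_r:\cK\times\cK\to\cK[r]$ such that
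\begin{gather}
\begin{gathered}
(p_ic)\circ_rc'=p_i(c\circ_rc'),\qquad c\circ_r(q_ic')=q_i(c\circ_rc'),\\
(q_ic)\circ_rc'=c\circ_r(p_ic')=r_i(c\circ_rc'),
\end{gathered}\label{K1}\\
(c\circ_rc')\circ_{r'}c''=c\circ_r(c'\circ_{r'}c'').\label{K2}
\end{gather}
\end{definition}

For a chart $Y$, let $\cK(Y)$ be the space spanned by symbols $c(f)$, bilinear in $c\in\cK$ and $f\in\cO(Y)$, subject to $((p_i-q_i)c)(f)=c(\p_if)$. Each $F\in\cK[r]$ defines a bilinear map $F(f,g)$ by the rule
$$\big((p-r)^\alpha(r-q)^\beta c\big)(f,g)=c(\p^\alpha f\,\p^\beta g),$$
which is consistent by the Leibniz rule. In the same way $F\in\cK[r,r']$ defines a trilinear map, with $p-r$, $r-r'$, $r'-q$ differentiating the three arguments. Set
\begin{equation}\label{product}
c(f)\,c'(g)=(c\circ_rc')(f,g).
\end{equation}
By (\ref{K1}) this is well defined, and the two bracketings of a triple product are the values of the two sides of (\ref{K2}). So $\cK(Y)$ is an associative algebra.

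For a unital algebra $E$, the space $E[p,q]$ is a kernel algebra with $F\circ_rF'=F(p,r)F'(r,q)$. We have
\begin{equation}\label{weyl}
E[p,q](Y)\cong\cD_Y\otimes E,\qquad (q^\gamma e)(f)\mapsto f\p^\gamma\otimes e.
\end{equation}

\subsection{The kernel algebra of $R_Y$}
A \emph{field} $c$ is a family of linear maps $c:\cO(Y)\to R_Y^+$, one for each chart, such that $[\p_i,c(f)]=c(\p_if)$. Fields form a $\C[p,q]$-module under
$$(p_ic)(f)=\p_i\,c(f),\qquad(q_ic)(f)=c(f)\,\p_i.$$
The basic examples are $d_j(f)=f\p_j$.

Call a pair $(c,c')$ \emph{composable} if the maps $(f,g)\mapsto c(f)c'(g)$ vanish on $I^m$, for some $m$ independent of the chart. By (\ref{taylor}) there are then unique fields $c_\beta$, almost all zero, such that $c(f)c'(g)=\sum_\beta c_\beta(f\p^\beta g)$. We put $c\circ_rc'=\sum_\beta(r-q)^\beta c_\beta$, so that (\ref{product}) holds in $R_Y$.

The pairs $(d_i,d_j)$ are composable, and multiplication by $p_i$ or $q_i$ preserves composability. Suppose that $(c,c')$ and $(c',c'')$ are composable. Then $c(f)c'(g)c''(h)$ vanishes on a power of $I_{12}+I_{23}$, hence on a power of $I_{13}$. By (\ref{taylor}), the coefficients of $c\circ_rc'$ are composable with $c''$, and $c$ is composable with the coefficients of $c'\circ_rc''$. (This is Dong's lemma.) Hence there is a smallest $\C[p,q]$-module $\cC$ of pairwise composable fields which contains the $d_j$ and is closed under taking coefficients of $\circ_r$.

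\begin{lemma}\label{C}
$\cC$ is a kernel algebra, and
\begin{equation}\label{unit}
d_j\circ_pc=p_jc,\qquad c\circ_qd_j=q_jc.
\end{equation}
For every chart, the evaluation map $\cC(Y)\to R_Y^+$ is an isomorphism.
\end{lemma}

\begin{proof}
By (\ref{taylor}), an element of $\cC[r]$ or $\cC[r,r']$ is determined by the multilinear maps into the algebras $R_Y$ that it defines. The two sides of each equation in (\ref{K1}), (\ref{K2}) and (\ref{unit}) define the same maps, because $R_Y$ is associative and $d_j(1)=\p_j$. This proves the first assertion. Evaluation is a homomorphism by construction.

In $\cC(Y)$, both sides of
$$d_i(f)d_j(g)-d_j(g)d_i(f)=d_j(f\p_ig)-d_i(g\p_jf)$$
have the form $F(f,g)$, with $F\in\cC[r]$ independent of $Y$. They agree in every $R_Y$, so they agree in $\cC(Y)$. Also $d_i\circ_rd_j$ has degree less than $N$. Thus $f\p_j\mapsto d_j(f)$ defines a homomorphism $R_Y^+\to\cC(Y)$, which is a right inverse of evaluation. The $c\in\cC$ for which all $c(f)$ lie in its image form a $\C[p,q]$-submodule, by (\ref{unit}). By (\ref{taylor}), this submodule is closed under taking coefficients of $\circ_r$. It therefore equals $\cC$, and the homomorphism is onto.
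\end{proof}

\subsection{Specialization at the Whittaker character}
Put
$$\cP=\cC/(q-\one)\cC,\qquad\cQ=\cC/(p-\one)\cC,\qquad\cH=\cC/(p-\one,q-\one)\cC.$$
Then $\cP$ is a $\C[p]$-module and $\cQ$ is a $\C[q]$-module. By (\ref{K1}) and (\ref{unit}), $\cH$ is an algebra under $\circ_{\one}$. Its unit is the class of $d_1$, which also acts as the identity on $\cP$ and $\cQ$. Adjoin new variables in place of the specialized ones, and form
$$\cK=(\cK_{ab})=\begin{pmatrix}\cC&\cP[q]\\\cQ[p]&\cH[p,q]\end{pmatrix}.$$
Define the product of the class of $c$ in $\cK_{ab}$ with the class of $c'$ in $\cK_{be}$ to be the class of $c\circ_rc'$ if $b=1$, and the class of $c\circ_{\one}c'$ if $b=2$. Extend it to the new variables by (\ref{K1}). The identity (\ref{K2}) for $\cK$ follows from that for $\cC$, by specializing $r$ or $r'$ to $\one$ where required. So $\cK$ is a kernel algebra.

After adjoining a unit to its first corner, $\cK(Y)$ is a Morita context
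\begin{equation}\label{ctx}
\begin{pmatrix}R_Y&P_Y\\Q_Y&\cD_Y\otimes\cH\end{pmatrix},\qquad P_Y=\cP[q](Y),\quad Q_Y=\cQ[p](Y).
\end{equation}
By (\ref{unit}) and (\ref{weyl}), left and right multiplication by $\p_i$, taken in the appropriate diagonal corner, are induced by $p_i$ and $q_i$. Let $\xi_0\in P_Y$ and $\eta_0\in Q_Y$ be the elements $d_1(1)$. They commute with the $\p_i$.

We first identify the algebra $\cH$. Let $R=R_{\bA^n}$. For $c\in\cC$, the element $c(1)$ lies in the centralizer of $\Delta_n$ in $R_\p$, which is $Z=\C[\p^{\pm1}]\otimes(H_n/J_N)$. Let $\epsilon(c)\in H_n/J_N$ be the value of $c(1)$ at $\p=\one$. Since $c(1)c'(1)=(c\circ_qc')(1)$, this defines a homomorphism $\epsilon:\cH\to H_n/J_N$.

\begin{lemma}\label{H}
The map $\epsilon$ is an isomorphism.
\end{lemma}

\begin{proof}
By (\ref{product}) and (\ref{unit}), for each $c$ and $i$ there is a $c'\in\cC$ such that
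$$h_i\,c(f)=d_i(t_i)c(f)=\p_i\,c(t_if)+c'(f)\quad\text{for all }f.$$
Induction on $\deg f$ gives $R_\p=\C[h_1,\dots,h_n]\,\C[\p^{\pm1}]\,\cC(1)$. But $R_\p=\C[h_1,\dots,h_n]\otimes Z$. Hence $Z=\C[\p^{\pm1}]\cC(1)$, and $\epsilon$ is onto.

Let $S=\cD_n\otimes\cH$, and consider
$$\theta:R\longrightarrow S\Big/\sum_iS(\p_i-1)=A_n\otimes\cH,\qquad u\longmapsto\eta_0u\xi_0.$$
We have $\theta(u\p_i)=\theta(u)$. Moreover $\theta(c(1))$ is the class of $d_1\circ_{\one}c\circ_{\one}d_1$, that is, the class of $c$ in $\cH$. If $\epsilon(c)=0$, then $\p^\gamma c(1)=c(1)\p^\gamma$ belongs to $\sum_iR(\p_i-1)$ for some $\gamma$. So $\theta(c(1))=0$, and $\epsilon$ is injective.
\end{proof}

From now on we identify $\cH$ with $H_n/J_N$. The next lemma computes the images of the two pairings.

\begin{lemma}\label{full}
For every chart, $Q_YP_Y=\cD_Y\otimes\cH$ and $P_YQ_Y=R_Y^+$.
\end{lemma}

\begin{proof}
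The ideal $Q_YP_Y$ has the form $\cD_Y\otimes J$. It contains $\eta_0\xi_0$, which is a polynomial in $\p$ with coefficients in $\cH$ and value $1$ at $\p=\one$. Hence $J=\cH$.

For the second equality, first let $Y=\bA^n$ and omit the subscripts. The ideal $PQ$ contains $\xi_0\eta_0=(d_1\circ_{\one}d_1)(1)$, an element of $Z$ with value $1$ at $\p=\one$. The localization of $R/PQ$ has the form $B_n\otimes H'$, where $H'$ is a quotient of $\cH$. In it $\xi_0\eta_0=0$, so $1=0$ in $H'$. Therefore $PQ$ contains a monomial $\p^\gamma$. Taking commutators with the fields $t_i\p_1$, $i>1$, we obtain $\p_1^m\in PQ$ for $m=|\gamma|$. Hence $W_n=(\ad\p_1)^{2m}W_n\subset PQ$.

For a general chart, the map $\cK(\bA^n)\to\cK(Y)$ shows that $\p_1\in P_YQ_Y$. Since $\cV_Y$ is simple, $\cV_Y\subset P_YQ_Y$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{morita}
Let $Y$ be a chart, for example $\bA^n$ or $(\C^*)^n$. The functor $\Phi=Q_Y\otimes_{R_Y}-$ is an equivalence from the category of $U(\cV_Y)/K_N$-modules, modulo trivial modules, to the category of $\cD_Y\otimes(H_n/J_N)$-modules. These functors are compatible as $N$ varies, and give
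$$\overline{\Loc}_Y\simeq\{\cD_Y\otimes H_n\text{-modules annihilated by some }J_N\}.$$
For every $\cD_Y$-module $L$ and every $\gl_n$-module $V$, we have $\Phi(T(L,V))\cong L\otimes V$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{context}, \ref{H} and \ref{full}. Reduction modulo $K_N$ maps the context for $N+1$ to the context for $N$, compatibly with $\epsilon$. Compatibility of the functors then follows from Lemma \ref{context}(b).

Let $E=\End V$, and consider those $c\in\cC$ for which there is an $F\in E[p,q]$ with $\phi(c(f))=F(f)$ on all charts. Such an $F$ is unique. For $c=d_j$ we can take $F=q_j+\sum_i(p_i-q_i)E_{ij}$. By (\ref{taylor}), the set of such $c$ is closed under the operations that generate $\cC$. So we obtain a homomorphism of kernel algebras $\cC\to E[p,q]$.

It induces a homomorphism $\cK\to M_2(E)[p,q]$, and hence a homomorphism from (\ref{ctx}) to $M_2(\cD_Y\otimes E)$. Thus $\binom{T(L,V)}{L\otimes V}$ is a module over the context, and $\Phi(T(L,V))\cong L\otimes V$. The class of $c$ in $\cH$ acts on $V$ by $F(\one,\one)$. This is the action of $\epsilon(c)$ on $\wh(T(A_n^{\one},V))$, as required.
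\end{proof}

Later we need an explicit form of $P_Y$. Let $\delta=\cD_n/\sum_i\cD_nt_i=\C[\p]\delta_0$.

\begin{lemma}\label{P}
The space $\cP$ is finitely generated over $\cH[p]$. It is a $W_n$-module, isomorphic to $\Psi(\delta\otimes\cH)$, on which $\p_j$ acts by $p_j$. For every chart, $P_Y=\cO(Y)\otimes\cP$. Here $\cH$ acts on $\cP$, functions act on $\cO(Y)$, and
\begin{equation}\label{actions}
\begin{aligned}
(g\otimes\xi)\cdot\p_j&=g\otimes\p_j\xi-\p_j(g)\otimes\xi,\\
f\p_j\cdot(g\otimes\xi)&=\sum_\alpha\frac{\p^\alpha(f)}{\alpha!}\,g\otimes(t^\alpha\p_j)\xi.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
As $\cP[q]=\cP\otimes\C[p-q]$, the map $g\otimes\xi\mapsto\xi(g)$ identifies $\cO(Y)\otimes\cP$ with $P_Y$. The first formula is the identity $q_j=p_j-(p_j-q_j)$. Write $d_j\circ_r\xi=\sum_\alpha(p-r)^\alpha\xi_\alpha$ with $\xi_\alpha\in\cP$. Then $d_j(f)\xi(g)=\sum_\alpha\xi_\alpha(\p^\alpha(f)g)$. So on $\Psi(\delta\otimes\cH)=P_{\bA^n}/\sum_iP_{\bA^n}t_i=\cP$ we have $(t^\alpha\p_j)\xi=\alpha!\,\xi_\alpha$. This gives the second formula, and $\p_j\xi=p_j\xi$ by (\ref{unit}).

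Let $v_1,\dots,v_m$ generate $W_n$, and take $Y=\bA^n$. By Lemma \ref{full}, there is a finitely generated $\cH[p]$-submodule $\cP_0\subset\cP$ such that all $v_a$ lie in $(A_n\otimes\cP_0)Q$. Then $P=R^+P=\sum_av_aP\subset A_n\otimes\cP_0$. So $\cP=\cP_0$.
\end{proof}

\section{Equivalences on smooth affine varieties}

In this section $X$ is arbitrary. We glue the contexts of Section 3 after replacing $H_n$ by a finite dimensional quotient.

\subsection{Twisted tensor modules}
Let $\cD_X^s$ be the algebra of differential operators on $\omega_X^s$, where $\omega_X$ is the canonical bundle and $s$ is an indeterminate. It is generated over $\C[s]$ by $A$ and by a Lie homomorphism $\ell:\cV\to\cD_X^s$, with
$$[\ell(v),f]=v(f),\qquad\ell(fv)=f\ell(v)+s\,v(f).$$
A volume form identifies $\cD_X^s$ with $\cD_X[s]$. On a chart, $\ell(f\p_j)=f\p_j+s\,\p_j(f)$. We write $\cD_X^\lambda$ for the specialization at $s=\lambda$.

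Let $V$ be a simple rational $GL_n$-module, and let $V_X$ be the module of tensor fields of type $V$, with Lie derivative $\Lie_v$. For $0\leq\mathrm{Re}\,\lambda<1$ and a $\cD_X^\lambda$-module $L$, let $v\in\cV$ act on
$$T(L,V_\lambda)=V_X\otimes_AL$$
by $\Lie_v\otimes1+1\otimes\ell(v)$. On a chart this is the tensor module attached to $V_\lambda=V\otimes\C_{\lambda\,\mathrm{tr}}$. Every finite dimensional simple $\gl_n$-module has the form $V_\lambda$.

\begin{definition}
Let $\cT_X$ be the Serre subcategory of the category of all $\cV$-modules generated by the trivial modules and the modules $T(L,V_\lambda)$. Define $\Hol_X$ in the same way using only holonomic $L$, and $\Hol_X^{\rm reg}$ using only regular holonomic $L$.
\end{definition}

No condition is imposed on the extensions. The action on $T(L,V_\lambda)$ factors through the algebra of differential operators on $V_X\otimes\omega_X^\lambda$. In that algebra the vanishing of $K_3$ can be checked on a chart. So $\cT_X\subset\Loc_X$ by Lemma \ref{square}.

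\subsection{Globalization of $W_n$-modules}
Say that a $W_n$-module $\cM$ is of \emph{Rudakov type} if $\gl_n=\mathrm{Span}\{t_i\p_j\}$ acts locally finitely and the eigenvalues of $h_1+\dots+h_n$ have real parts bounded above. Such modules form a Serre subcategory. It contains the trivial modules and the modules $T(\delta,V_\lambda)$.

Let $\zeta$ be the operator on $\cM$ which equals $h_1-\lfloor\mathrm{Re}\,\nu\rfloor$ on the generalized $\nu$-eigenspace of $h_1$. It commutes with $W_n$, because $\ad h_1$ is diagonalizable with integer eigenvalues. It also commutes with all homomorphisms. Define an action of $\mathfrak l$ on $\cM$ by
$$\sigma(w)=w+(\mathrm{div}\,w)(0)\,(1-\zeta).$$
This action is locally finite, and the fields of positive degree act locally nilpotently. The $\sigma(h_i)$ are diagonalizable with integer eigenvalues: for $h_1$ by the choice of $\zeta$, and for $h_i-h_1$ by $\mathfrak{sl}_n$-theory. So $\sigma$ integrates to a rational action of the group $G$ of formal coordinate changes at the origin.

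Let $\cM_X$ be the module of sections of the associated natural bundle on $X$ \cite{GK}. It is a union of finitely generated projective $A$-modules, and $\cM\mapsto\cM_X$ is exact. On a chart, $\cM_Y=\cO(Y)\otimes\cM$ and
\begin{equation}\label{lie}
\Lie_{f\p_j}=f\p_j\otimes1+\sum_{\alpha\neq0}\frac{\p^\alpha(f)}{\alpha!}\otimes\sigma(t^\alpha\p_j).
\end{equation}
The action of formal vector fields on $\cM$ is $G$-equivariant. Hence the jet of $v\in\cV$ acts on the fibres of $\cM_X$. This gives an $A$-linear operator $\rho(v)$, which on a chart is given by the second formula in (\ref{actions}).

Let $s$ and $\ell(v)$ act on $\cM_X$ from the right by $\zeta$ and $\rho(v)-\Lie_v$. By (\ref{lie}), on a chart
$$(g\otimes\xi)\cdot\ell(f\p_j)=fg\otimes\p_j\xi-\p_j(fg)\otimes\xi+\p_j(f)g\otimes\zeta\xi.$$
This is the right $\cD_Y[s]$-action defined by the first formula in (\ref{actions}), and it commutes with $\rho$. Thus $\cM_X$ is a $(U(\cV),\cD_X^s)$-bimodule. If $\cM$ is trivial, then $\rho=0$. Consequently:
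\begin{equation}\label{transfer}
\parbox{0.85\textwidth}{if $\cM\to\cM'$ has trivial kernel and cokernel, then so does $\cM_X\otimes_{\cD_X^s}L\to\cM'_X\otimes_{\cD_X^s}L$, for every $\cD_X^s$-module $L$.}
\end{equation}
Indeed, the new kernel and cokernel are built from subquotients of Tor groups on which $\cV$ acts by zero.

Now fix $N$ and a cofinite ideal $J\supset J_N$. Put $\bar H=H_n/J$ and $\bar\cP=\cP/\cP J=\Psi(\delta\otimes\bar H)$. By Theorems \ref{LZ}(c) and \ref{morita}, $\bar\cP$ is an iterated extension of trivial modules and subquotients of modules $T(\delta,V_\lambda)$. So it is of Rudakov type. Since $\Psi$ is fully faithful, $\End_{W_n}(\bar\cP)=\bar H^{\rm op}$. Hence $\zeta$ is multiplication by a central element $z\in\bar H$. Put
$$S_X^J=\cD_X^s\otimes_{\C[s]}\bar H\quad(s\mapsto z),\qquad P_X^J=\bar\cP_X,\qquad\Psi_X=P_X^J\otimes_{S_X^J}-.$$
On a chart, $S_Y^J=\cD_Y\otimes\bar H$, and $P_Y^J=P_Y/P_YJ$ by Lemma \ref{P}. In particular $\rho$ factors through $R_X$. Let $\fk_J\subset R_X$ be its kernel.

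If $N'\geq N$ and $J_{N'}\subset J'\subset J$, then the natural map $\cP_{N'}/\cP_{N'}J\to\cP_N/\cP_NJ$ becomes an isomorphism under $\Phi$. So the elements $z$ for different $N$ and $J$ are compatible. By (\ref{transfer}), the functors $\Psi_X$ are compatible modulo trivial modules.

\begin{lemma}\label{tensor}
If $JV_\lambda=0$, then $z$ acts on $V_\lambda$ by $\lambda$, and $\Psi_X(L\otimes V_\lambda)\cong T(L,V_\lambda)$ modulo trivial modules.
\end{lemma}

\begin{proof}
Let $\cM=T(\delta,V_\lambda)$. By Theorem \ref{morita}, there is a map $\bar\cP\otimes_{\bar H}V_\lambda\to\cM$ with trivial kernel and cokernel. On $\cM$ we have $\zeta=\lambda$, which proves the first claim.

The subspace $\delta_0\otimes V_\lambda$ is stable under $\sigma$ and is isomorphic to $V$ as a $G$-module. It generates $\cM$ freely over $\C[\p]$. Hence $\cM_X=V_X\otimes_A\cD_X^\lambda$. As $\rho(v)\xi=\Lie_v\xi+\xi\,\ell(v)$, we get $\cM_X\otimes_{\cD_X^\lambda}L=T(L,V_\lambda)$. Now apply (\ref{transfer}).
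\end{proof}

\subsection{The global Morita context}
Fix a finite cover of $X$ by charts $Y=X_f$, and let $\iota:R_X\to R_Y$ be the natural map. For any $l$, the subspaces $f^l\cV$ add up to $\cV$ as $Y$ runs over the cover. The following lemma allows us to clear denominators.

\begin{lemma}\label{denom}
\begin{enumerate}[$(a)$]
\item If $u\in R_Y$, then $(f^l\cV)u+u(f^l\cV)\subset\iota(R_X^+)$ for large $l$.
\item If $u\in R_X$ and $\iota(u)=0$, then $\cV u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_X$ be the quotient of
$$\bigoplus_{k\geq1}\Big(\cV^{\otimes k}\Big/\sum_aI_{a,a+1}^N\cV^{\otimes k}\Big)$$
by the images of the maps $1-\pi_a-b_a$ with $a\geq2$. It is an $A$-module through the first factor. Multiplication factors as $\cV\otimes R_X\to\Lambda_X\to R_X^+$, and the first map is $A$-linear.

Each of the maps $1-\pi_a-b_a$ is $A$-linear, and vanishes on a power of the ideal of the small diagonal. The quotient of $\cV^{\otimes k}$ by such a power is a finitely generated $A$-module, whose formation commutes with localization. Hence $\Lambda_Y=A_f\otimes_A\Lambda_X$.

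Moreover, $\Lambda_X$ is a union of finitely generated $A$-modules with a compatible adjoint action of $\cV$. The annihilator of the torsion submodule of such a module is a nonzero $\cV$-stable ideal of $A$, hence equals $A$. So $\Lambda_X\subset\Lambda_Y$, which gives (b).

For $u\in R_Y$, the image of $\cV\otimes u$ in $\Lambda_Y$ is finitely generated over $A$. Thus the image of $f^l\cV\otimes u$ lies in $\Lambda_X$ for large $l$. This proves half of (a). The other half follows by applying the antipode, which preserves $K_N$.
\end{proof}

\begin{proposition}\label{glue}
The functor $\Psi_X$ is an equivalence from the category of $S_X^J$-modules to the category of $R_X/\fk_J$-modules modulo trivial modules.
\end{proposition}

\begin{proof}
Write $P=P_X^J$, $S=S_X^J$ and $P^*=\Hom_S(P,S)$, and put $Q=P^*\rho(R_X^+)$. By Lemma \ref{context}, it suffices to show that $PQ=\rho(R_X^+)$ in $\End_S(P)$ and that $QP=S$.

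Since $\bar\cP$ is finitely generated over $\C[\p]$, it is generated by a finite dimensional $G$-submodule. So $P$ is finitely generated over $S$. On a chart $Y=X_f$ of the cover, let $\bar P=P_Y^J\supset P$, and let $\bar Q$ be the image of $Q_Y$ in $\Hom_{S_Y^J}(\bar P,S_Y^J)$. Lemma \ref{full} gives $\bar P\bar Q=\rho(R_Y^+)$ and $\bar Q\bar P=S_Y^J$. We use two observations.
\begin{enumerate}[(i)]
\item If $\eta\in\bar Q$, then $f^k\eta$ restricts to an element of $P^*$ for large $k$, because $P$ is finitely generated.
\item If $\xi\in\bar P$, then $\rho(f^l\cV)\xi\subset P$ for large $l$. Indeed, $\rho(v)$ is $A$-linear, and $v\mapsto\rho(v)\xi'$ is a differential operator for each $\xi'\in P$.
\end{enumerate}

Let $v\in\cV$, and write $\rho(v)=\sum_a\xi_a\eta_a$ on $Y$. For large $k$, then large $l$, and all $w\in f^l\cV$,
$$\rho(w)\rho(v)=\sum_a\big(\rho(w)\xi_af^{-k}\big)(f^k\eta_a)\in PP^*.$$
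Summing over the cover gives $\rho(\cV\cV)\subset PP^*$. As $\cV$ is perfect, $\rho(R_X^+)\subset PQ$.

Conversely, let $\theta\in PP^*$ and $v\in\cV$. On $Y$ we have $\theta\rho(v)\in\theta\bar P\bar Q\subset\rho(R_Y^+)$. By Lemma \ref{denom}(a), $\theta\rho(v)\rho(f^l\cV)\subset\rho(R_X^+)$ for large $l$. Summing over the cover gives $\theta\rho(\cV\cV)\subset\rho(R_X^+)$. Hence $PQ\subset\rho(R_X^+)$.

Finally, $R_Y^+=R_Y\iota(\cV)R_Y$ because $\cV_Y$ is simple. So $1\in\bar Q\rho(\cV)\bar P$. By (i), the ideal $QP$ contains a power of $f$. These powers generate the unit ideal of $A$, and $QP=S$.
\end{proof}

It remains to see that every extension arises in this way. Put $\fk_J^\circ=R_X^+\fk_JR_X^+$.

\begin{lemma}\label{ideals}
If $J,J'$ are cofinite and $J_N\subset JJ'$, then $\fk_{JJ'}^\circ\subset\fk_J^\circ\,\fk_{J'}^\circ$.
\end{lemma}

\begin{proof}
Note that $\fk_J$ is the inverse image under $\iota$ of the annihilator of $P_Y/P_YJ$, for any $Y$ in the cover. This annihilator contains $P_YJQ_Y$.

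Let $u\in\fk_{JJ'}$ and $v\in\cV$. By Lemma \ref{full},
$$\iota(uv)\in\iota(u)P_YQ_Y\subset P_YJJ'Q_Y=(P_YJQ_Y)\,\iota(\cV)\,(P_YJ'Q_Y).$$
By Lemma \ref{denom}, for large $l$ and all $w,w'\in f^l\cV$, the element $wuvw'$ belongs to
$$\mathfrak b=\fk_J\cV\fk_{J'}+\{y\in R_X\mid\cV y=0\}.$$
The map $w\otimes w'\mapsto wuvw'$ vanishes on $I^m\cV^{\otimes2}$ for some $m$. As $Y$ runs over the cover, the elements $f^l\otimes f^l$ generate the unit ideal modulo $I^m$. Hence $\cV uv\cV\subset\mathfrak b$. Now multiply by $R_X^+$ on both sides, and use $R_X^+\cV=\cV R_X^+=R_X^+$.
\end{proof}

Let $\cS_X$ be the union of the categories of $S_X^J$-modules, over all cofinite $J$. By Corollary \ref{cofinite}, every such $J$ occurs for some $N$. An object of $\cS_X$ is a $\cD_X^s$-module with a commuting action of a finite dimensional quotient of $H_n$, on which $s=z$. We call it holonomic if it is holonomic over $\cD_Y$ on every chart $Y\subset X$. We can now state the second main result.

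\begin{theorem}\label{global}
For every smooth irreducible affine variety $X$, the functors $\Psi_X$ give an equivalence
$$\cS_X\simeq\overline{\cT}_X,\qquad L\otimes V_\lambda\mapsto T(L,V_\lambda).$$
It identifies the holonomic objects of $\cS_X$ with $\overline{\Hol}_X$. If $\omega_X$ is trivial, then
\begin{align*}
\overline{\Hol}_X&\simeq\{\text{holonomic $\cD_X$-modules with a commuting action of $H_n$}\},\\
\overline{\Hol}{}_X^{\rm reg}&\simeq\{\text{perverse sheaves on $X$ with an action of $H_n$}\}.
\end{align*}
\end{theorem}

\begin{proof}
By Proposition \ref{glue}, $\Psi_X$ is an exact fully faithful functor from $\cS_X$ to $\cV$-modules modulo trivial modules. Every object of $\cS_X$ has a finite filtration with factors $L\otimes W$, where $W$ is a finite dimensional simple $H_n$-module. By Theorem \ref{LZ}(c), each factor is a subquotient of some $L\otimes V_\lambda$. By Lemma \ref{tensor}, $\Psi_X$ takes values in $\overline{\cT}_X$.

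Let $M\in\cT_X$. Choose a filtration of $M$ with $m$ factors, each trivial or a subquotient of a module $T(L,V_\lambda)$. Choose a cofinite ideal $J$ annihilating all the $V_\lambda$ that occur. Take $N$ so large that $K_NM=0$ and $J_N\subset J^m$. By Lemma \ref{tensor}, $\fk_J^\circ$ annihilates every factor. By Lemma \ref{ideals}, $\fk_{J^m}^\circ M=0$. Thus $M$ is isomorphic, modulo trivial modules, to $\cV M/\fk_{J^m}\cV M$. By Proposition \ref{glue}, this module lies in the essential image of $\Psi_X$.

The equivalence matches the Serre subcategory generated by the $L\otimes V_\lambda$, with $L$ holonomic, with $\overline{\Hol}_X$. By the filtration above, that subcategory consists of all holonomic objects. The same argument applies to regular holonomic $L$.

If $\omega_X$ is trivial, then $S_X^J\cong\cD_X\otimes H_n/J$. A holonomic module has a finite dimensional endomorphism algebra, so any action of $H_n$ on it factors through a finite dimensional quotient. The last assertion now follows from the classical Riemann--Hilbert correspondence \cite[Chapter 7]{HTT}.
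\end{proof}

\section{Modules of minimal growth and their blocks}

In this section $X=\bA^n$. We characterize $\Hol_{\bA^n}$ by growth, and then return to the question of Liu and Zhao.

\subsection{Modules of minimal growth}
Let $F$ be the span of the $t^\alpha\p_j$ with $|\alpha|\leq3$. Then $F$ generates $W_n$. By induction, $t^\alpha\p_j$ is a linear combination of products of at most $\max(1,|\alpha|)$ elements of $F$; see the brackets in \cite[Lemma 3.2]{LZ}.

\begin{definition}
A $W_n$-module $M$ has \emph{minimal growth} if it has an exhaustive increasing filtration $(M_k)_{k\geq0}$ with $FM_k\subset M_{k+1}$ and $\dim M_k=O(k^n)$.
\end{definition}

This property passes to subquotients. It holds for finitely generated weight modules with bounded multiplicities, and for modules finitely generated over $\C[h_1,\dots,h_n]$.

We use two results of Bernstein \cite[Chapters 9 and 10]{Co}. Let $\cN$ be a $\cD_n$-module with an exhaustive filtration $(\cN_k)$ compatible with the Bernstein filtration. If $\cN\neq0$, then $\liminf\dim\cN_k/k^n\geq1/n!$. If $\dim\cN_k=O(k^n)$, then $\cN$ is holonomic.

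\begin{lemma}\label{bernstein}
Let $M$ have minimal growth, and suppose that $K_NM=0$. Then $M\in\Hol_{\bA^n}$. If $M$ is not trivial, then $\liminf\dim M_k/k^n\geq c_N$, where $c_N>0$ depends only on $N$.
\end{lemma}

\begin{proof}
Write $1=\sum_{a=1}^m\eta_a\xi_a$ in the context (\ref{ctx}). The map $y\mapsto(\xi_ay)_a$ embeds $\Phi M$ in $M^m$. Under this embedding, $D\in\cD_n$ acts by the matrix $(\xi_aD\eta_b)$ with entries in $R$. So, for a constant $C$ depending only on $N$, the filtration $\Phi M\cap(M_{Ck})^m$ is compatible with the Bernstein filtration. Bernstein's results give the lower bound, and show that $\Phi M$ is holonomic. Now apply Theorems \ref{morita} and \ref{global}.
\end{proof}

\begin{lemma}\label{simple}
Every simple module $M$ of minimal growth is local.
\end{lemma}

\begin{proof}
Each element of $\Delta_n$ is locally $\ad$-nilpotent, so it acts on $M$ either injectively or locally nilpotently. The elements of the second kind form a subspace.

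\emph{Case 1: this subspace is proper.} After a linear change of coordinates all $\p_i$ act injectively, so $M\subset M_\p$. The elements $h_i\p_i^{-1}$ and $\p_i$ generate a Weyl algebra in $B_n$. The filtration $(\p_1\cdots\p_n)^{-k}M_{(n+1)k}$ of $M_\p$ is exhaustive and is compatible with its Bernstein filtration. Thus $M_\p$ is holonomic over this Weyl algebra. Since $H_n$ commutes with $B_n$, it acts through a finite dimensional quotient. By Corollary \ref{cofinite}, some $J_N$ annihilates $M_\p$, and so $K_NM=0$.

\emph{Case 2: $\Delta_n$ acts locally nilpotently.} Let $V=M^{\Delta_n}$, a nonzero $\gl_n$-module. Suppose first that $V$ contains a finite dimensional simple submodule $V'$. The $W_n$-module induced from $V'$, with $\Delta_nV'=0$, has a unique simple quotient, namely $M$. It also has a nonzero map to $T(A_n,V')$. So $M$ is a subquotient of $T(A_n,V')$, and is local.

Suppose now that $V$ has no nonzero finite dimensional submodule. Fix $0\neq v\in V\cap M_l$, and let $V_k$ be the span of all products of at most $k$ elements of $\gl_n$ applied to $v$. Then $\dim V_k>k$, and $V_k$ contains no nonzero invariants. So some $t_i\p_j$ is injective on a subspace $V_k'\subset V_k$ of dimension at least $k/n^2$. We claim that
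$$(w_\alpha)\longmapsto\sum_\alpha(t^\alpha\p_j)w_\alpha\in M_{l+2k}\qquad(w_\alpha\in V_k',\ \alpha_i\geq1,\ |\alpha|\leq k)$$
is injective. Given a nonzero element of the kernel, choose $\alpha$ with $w_\alpha\neq0$, first with $|\alpha|$ maximal and then with $\alpha_i$ minimal. Let $\beta$ be obtained from $\alpha$ by lowering $\alpha_i$ by one. Applying $\p^\beta$ to the relation gives $(t_i\p_j)w_\alpha=0$, a contradiction. The claim shows that $\dim M_k$ grows at least like $k^{n+1}$, which is impossible.
\end{proof}

Combining these lemmas with Theorem \ref{global}, we obtain the equivalence stated in the introduction.

\begin{theorem}\label{growth}
Every $W_n$-module of minimal growth belongs to $\Hol_{\bA^n}$. The functor $\Phi$ is an equivalence from the category of $W_n$-modules of minimal growth, modulo trivial modules, to the category of holonomic $\cD_n$-modules with a commuting action of $H_n$.
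\end{theorem}

\begin{proof}
Let $M$ have minimal growth. By Lemmas \ref{simple} and \ref{bernstein}, each nontrivial simple subquotient lies in $\Hol_{\bA^n}$. It is therefore a subquotient of a tensor module, and is annihilated by $K_3$. So it contributes at least $c_3$ to $\liminf\dim M_k/k^n$. Hence the number of nontrivial simple factors in a finite chain of submodules of $M$ is bounded.

Choose a chain for which this number is maximal. Its other factors have no nontrivial simple subquotient, and we claim that they are trivial. Indeed, if $W_nv\neq0$, then $U^+v$ is nonzero and finitely generated, and $W_nU^+v=U^+v$. So it has a nontrivial simple quotient. This proves that $M\in\Hol_{\bA^n}$.

Conversely, let $\cN$ be a holonomic $\cD_n$-module with an action of $H_n$. Choose a good filtration $(\cN_k)$ stable under the finite dimensional image of $H_n$. By Lemma \ref{P}, $P_{\bA^n}$ is generated over $\cD_n\otimes\cH$ by finitely many elements $\xi_a$. For large $C$, the filtration $\sum_a\xi_a\otimes\cN_{Ck}$ shows that $\Psi\cN$ has minimal growth. The theorem now follows from Theorem \ref{global}.
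\end{proof}

\subsection{Equivalences between blocks}
Twisting the first factor of $\cD_n\otimes H_n$ gives symmetries that do not come from automorphisms of $W_n$.

\begin{corollary}
The group $\mathrm{Aut}(\cD_n)$ acts on $\overline{\Loc}_{\bA^n}$ and on $\overline{\Hol}_{\bA^n}$. An automorphism $\varphi$ sends $T(L,V)$ to $T(L^\varphi,V)$. In particular, these categories have a Fourier transform.
\end{corollary}

For a simple holonomic $\cD_n$-module $L$, let $\langle L\rangle$ be the category of finite length $\cD_n$-modules with all composition factors isomorphic to $L$. Let $\cB_L$ be the Serre subcategory generated by the trivial modules and the $T(L,V)$ with $\dim V<\infty$.

\begin{corollary}\label{blocks}
The category $\overline{\cB}_L$ is equivalent to the category of objects of $\langle L\rangle$ with an action of $H_n$. So every linear equivalence $\langle L\rangle\simeq\langle L'\rangle$ induces an equivalence $\overline{\cB}_L\simeq\overline{\cB}_{L'}$. If $\mathrm{Ext}^1_{\cD_n}(L,L)=0$, then $\overline{\cB}_L\simeq\Omega_{\one}$.
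\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{global} and \ref{LZ}(c). If $L$ has no self-extensions, then the objects of $\langle L\rangle$ with an $H_n$-action are the $L\otimes W$ with $W\in H_n$-mod. Now use Theorem \ref{LZ}(b).
\end{proof}

The last assertion applies to every twist of $A_n$ by an automorphism of $\cD_n$. Examples are $\delta$, and $A_ne^f$ for an arbitrary polynomial $f$. We end with two cases of particular interest.

\begin{corollary}\label{singular}
\begin{enumerate}[$(a)$]
\item Modulo trivial modules, the singular Whittaker block $\Omega_{\mathbf 0}$ is equivalent to $\Omega_{\one}$.
\item The functor $\Gamma(M)=M/\sum_i(\p_i-1)M$ is an equivalence from $\overline{\cB}_\delta$ to $H_n\text{-}\mathrm{mod}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $M\in\Omega_{\mathbf 0}$. The subspaces $\{v\mid\Delta_n^{3k+1}v=0\}$ show that $M$ has minimal growth. The operators $\ad\p_i$ are locally nilpotent on $Q_{\bA^n}$, so $\Delta_n$ acts locally nilpotently on $\Phi M$. Hence $\Phi M=A_n\otimes W$ with $W\in H_n$-mod.

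Conversely, by Lemma \ref{P}, the $\C[\p]$-module $\Psi(A_n\otimes W)=\cP\otimes_{\cH[p]}(A_n\otimes W)$ is a quotient of a finite direct sum of copies of $A_n$. It is therefore Artinian and supported at $0$, so $\Psi(A_n\otimes W)\in\Omega_{\mathbf 0}$. Thus $\overline{\Omega}_{\mathbf 0}\simeq H_n\text{-mod}\simeq\Omega_{\one}$.

(b) We have $\Gamma(M)=M_\p/\sum_i(\p_i-1)M_\p$. So $\Gamma(M)$ is an $H_n$-module, and $\Gamma$ is defined on the quotient category. Moreover,
$$\Gamma(\Psi(\delta\otimes W))=\big(\cP/(p-\one)\cP\big)\otimes_{\cH}W=W,$$
where $c(1)$ acts through the class of $c$ in $\cH$. So $\Gamma$ is inverse to the equivalence $W\mapsto\Psi(\delta\otimes W)$ of Corollary \ref{blocks}.
\end{proof}

\begin{remark}
For $n=1$ and $\lambda\notin\Z$, the block $\cO_{[\lambda]}$ of \cite{LL} consists of weight modules of finite length whose composition factors are simple Verma modules $T(\delta,V)$. It has no trivial subquotients, so it is a full subcategory of $\overline{\cB}_\delta$. By Corollary \ref{singular}(b), $\Gamma$ is an equivalence from $\cO_{[\lambda]}$ onto its essential image. Liu and Li conjectured that these two categories are equivalent for some $\lambda\notin\Z$. This therefore holds for every $\lambda\notin\Z$.
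\end{remark}

\begin{thebibliography}{BDK}

\bibitem[AKL]{AKL} H. Alhussein, P. Kolesnikov, V. Lopatkin, Hochschild cohomology of the universal associative conformal envelope of the Virasoro Lie conformal algebra with coefficients in all finite modules, arXiv:2411.00812.

\bibitem[BDK]{BDK} B. Bakalov, A. D'Andrea, V. Kac, Theory of finite pseudoalgebras, Adv. Math. 162 (2001), 1--140.

\bibitem[BM]{BM} P. Batra, V. Mazorchuk, Blocks and modules for Whittaker pairs, J. Pure Appl. Algebra 215 (2011), 1552--1568.

\bibitem[BF]{BF} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016), 199--216.

\bibitem[BI]{BI} Y. Billig, C. Ingalls, A universal sheaf of algebras governing representations of vector fields on quasi-projective varieties, arXiv:2302.07918.

\bibitem[BIN]{BIN} Y. Billig, C. Ingalls, A. Nasr, $\mathcal{AV}$-modules of finite type on affine space, arXiv:2002.08388.

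\bibitem[BR]{BR} Y. Billig, H. Rocha, Holonomic $A\cV$-modules for the affine space, arXiv:2410.21121.

\bibitem[Co]{Co} S. C. Coutinho, A Primer of Algebraic $D$-Modules, Cambridge University Press, 1995.

\bibitem[FF]{FF} B. Feigin, D. Fuchs, Homology of the Lie algebra of vector fields on the line, Funct. Anal. Appl. 14 (1980), 201--212.

\bibitem[GK]{GK} I. Gelfand, D. Kazhdan, Some problems of differential geometry and the calculation of cohomologies of Lie algebras of vector fields, Soviet Math. Dokl. 12 (1971), 1367--1370.

\bibitem[GS]{GS} D. Grantcharov, V. Serganova, Simple weight modules with finite weight multiplicities over the Lie algebra of polynomial vector fields, arXiv:2102.09064.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, $D$-Modules, Perverse Sheaves, and Representation Theory, Birkh\"auser, 2008.

\bibitem[J]{J} D. A. Jordan, On the simplicity of Lie algebras of derivations of commutative algebras, J. Algebra 228 (2000), 580--585.

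\bibitem[La]{La} T. A. Larsson, Conformal fields: a class of representations of $\mathrm{Vect}(N)$, Int. J. Mod. Phys. A 7 (1992), 6493--6508.

\bibitem[LL]{LL} G. Liu, M. Li, Category $\cO$ for the Lie algebra of vector fields on the line, arXiv:2208.03893.

\bibitem[LLZ]{LLZ} G. Liu, R. Lu, K. Zhao, Irreducible Witt modules from Weyl modules and $\gl_n$-modules, J. Algebra 511 (2018), 164--181.

\bibitem[LZ]{LZ} G. Liu, Y. Zhao, A category equivalence on the Lie algebra of polynomial vector fields, arXiv:2312.10871.

\bibitem[Re]{Re} A. Retakh, Unital associative pseudoalgebras and their representations, arXiv:math/0109110.

\bibitem[Ru]{Ru} A. N. Rudakov, Irreducible representations of infinite-dimensional Lie algebras of Cartan type, Math. USSR Izv. 8 (1974), 836--866.

\bibitem[Sh]{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan type I, Sci. Sinica Ser. A 29 (1986), 570--581.

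\bibitem[XL]{XL} Y. Xue, R. L\"u, Classification of simple bounded weight modules of the Lie algebra of vector fields on $\C^n$, Israel J. Math. 253 (2023), 445--468.

\bibitem[ZL]{ZL} Y. Zhao, G. Liu, Whittaker category for the Lie algebra of polynomial vector fields, arXiv:2112.13524.

\end{thebibliography}

\end{document}
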